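\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fs}{F_\sigma}

\title{Exact criteria for prediction with finitely many errors\\ and the Dembo--Peres problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

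\begin{document}
\maketitle

\begin{abstract}
Wu and Santhanam showed that a model class can be predicted with finitely many errors almost surely if it has a universal nesting, and only if it has an $\eta$-nesting for every $\eta>0$. Neither implication reverses. We give a condition that is necessary and sufficient for every class and every loss, by letting each source enter the nesting at a random index. We also prove that no condition on the uniformly predictable subclasses can do this. For i.i.d.\ hypothesis testing we settle a question of Dembo and Peres (1994). Their $\Fs$ criterion fails for densities, even smooth ones. It holds on an analytic class of laws exactly when the class is a countable union of relatively closed sets on which weak convergence implies setwise convergence. No topology generated by a bounded number of observations repairs it.
\end{abstract}

\section{Introduction}

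A learner watches a sample $X_1,X_2,\ldots$ from an unknown member of a known class of random processes. Before each observation it makes a prediction, about the process or about the observation, and the prediction is either acceptable or an error. For which classes can the learner ensure that, with probability one, it errs only finitely often? Can this be decided from what is achievable with samples of bounded size?

The subject goes back to Cover~\cite{cover}, who asked whether the bias of a coin can be recognized as rational. Dembo and Peres~\cite{dp} considered two arbitrary families of laws on $\R^d$. They proved that a test with finitely many errors exists if the families lie in disjoint $\Fs$ sets of the weak topology. They proved the converse when every law has a density in $L^r$ for some $r>1$, and asked whether this integrability assumption can be removed.

Wu and Santhanam~\cite{ws} placed such problems in a general framework, that of \emph{eventually almost sure} (e.a.s.) prediction. Their main theorem bounds e.a.s.-predictability between two conditions. Each asks that the class be an increasing union of subclasses that can be predicted uniformly. They showed that the sufficient condition is not necessary and that the necessary one is not sufficient. As an application they weakened the integrability assumption of Dembo and Peres, and conjectured that some such assumption is needed.

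This paper closes the gap in their theorem, and determines where the criterion of Dembo and Peres is valid.

\subsection{Summary of results}

Theorem~\ref{thm:exact} characterizes e.a.s.-predictability with no assumption on the class or the loss. The index at which a source joins the nesting is allowed to depend on the sample path. Both halves of the theorem of~\cite{ws} follow, and the proof is short.

Theorem~\ref{thm:twin} shows that one must look inside the sources in some such way. It gives one class of i.i.d.\ sources and two losses with the same uniformly predictable subclasses, at every confidence level and every sample size. The class is e.a.s.-predictable for one loss and not for the other. Hence no refinement of the conditions in~\cite{ws} that refers only to these subclasses can be exact. The same example answers two further questions of~\cite{ws} (Corollary~\ref{cor:var}).

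Section~\ref{sec:special} treats special prediction domains. For a finite domain $\cY$ and a dominated class, Theorem~\ref{thm:helly} restates the characterization as a condition on $|\cY|$ sources at a time, with no reference to predictors. For a countable domain, Theorem~\ref{thm:countable} shows that universal nestings are not necessary even in i.i.d.\ pure estimation, which was also left open in~\cite{ws}.

Section~\ref{sec:ht} concerns hypothesis testing. Theorem~\ref{thm:dp} answers the question of Dembo and Peres in the negative and proves the conjecture of~\cite{ws}. Theorem~\ref{thm:range} then identifies all analytic classes, dominated or not, on which the Dembo--Peres criterion is valid. Finally, Theorem~\ref{thm:hier} shows that passing to the setwise topology, or to the setwise topology of $m$-fold products for any fixed $m$, does not restore the criterion for densities.

\subsection{Related work}

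Le Cam and Schwartz~\cite{lcs} characterized consistent estimability through setwise convergence of all finite products; Kleijn~\cite[Chapter 9]{kleijn} develops this for tests. Our Lemma~\ref{lem:kernel} is a version of their criterion, proved by the method of~\cite{dp}, and we do not claim it as new. Ermakov~\cite{erm} characterized testability for i.i.d.\ data by nested unions of uniformly testable pairs. The earlier extensions of the Dembo--Peres converse known to us assume that the densities are uniformly integrable, or form a countable union of such families~\cite{erm,kleijn,ws}.

Building on Genin and Kelly~\cite{gk}, Boeken, Skapinakis, Genin and Mooij~\cite{bsgm} proved that the weak $\Fs$ criterion is exact for tests with open decision regions. We allow all measurable tests, as Dembo and Peres did. Theorem~\ref{thm:range} therefore also says on which analytic classes the restriction to open regions costs nothing. Convex characterizations of one-shot and sequential testability appear in~\cite{lrr,ramdas}. Yao~\cite{yao} separated weak from strong testability for ergodic processes, and Zhao~\cite{zhao} treated the diagonalizability problem of~\cite{ws}.

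Our proofs borrow several ideas. Gluing countably many perturbations into one density is used by Devroye and Lugosi~\cite{dl} and by Sutherland~\cite{suth} to rule out tests; we use it to rule out $\Fs$ separation. Theorem~\ref{thm:range} is modelled on the theorem of Jayne and Rogers~\cite{jr} on piecewise continuous maps, and its tree construction follows the pattern of~\cite{sol,kms}. We give a direct proof, because the setwise topology is not metrizable and a test can use only countably many events. Theorem~\ref{thm:twin} randomizes the familiar fact that no subset of $\N\times\N$ is almost disjoint from every column and almost contains every graph of a function. That $p\mapsto p\otimes p$ is not setwise continuous is due to Peres (see~\cite{erm}); Theorem~\ref{thm:hier} needs a version of this at every order.

\section{Problem setup}

We use the framework of~\cite{ws}, with $\N=\{1,2,\ldots\}$. Let $\cX$ be a Polish space and $\cP$ a class of probability measures on $\cX^\infty$, called \emph{sources}. A \emph{predictor} is a measurable map $\Phi$ from the set $\cX^*$ of finite strings to a measurable space $\cY$. A \emph{loss} is a map $\ell:\cP\times\cX^*\times\cY\to\{0,1\}$ that is measurable for each fixed source. Under $p$, the predictor \emph{errs at time $t$} if $\ell(p,X_1^t,\Phi(X_1^{t-1}))=1$. Let $E_n(p,\Phi)$ be the event that it errs at some time $t\ge n$.

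\begin{definition}
The pair $(\cP,\ell)$ is \emph{$\eta$-predictable with sample size $n$} if some $\Phi$ satisfies $p(E_n(p,\Phi))\le\eta$ for all $p\in\cP$. It is \emph{$\eta$-predictable} if this holds for some $n$. It is \emph{e.a.s.-predictable} if some $\Phi$ errs finitely often $p$-almost surely, for all $p\in\cP$.
\end{definition}

A \emph{nesting} is an increasing sequence of subclasses with union $\cP$. It is an \emph{$\eta$-nesting} if each subclass is $\eta$-predictable, and \emph{universal} if it is an $\eta$-nesting for all $\eta>0$. The main theorem of~\cite{ws} states that
\begin{equation}\label{eq:ws}
\text{universal nesting}\ \Longrightarrow\ \text{e.a.s.-predictable}\ \Longrightarrow\ \text{an $\eta$-nesting for each $\eta>0$}.
\end{equation}
A nesting assigns to each source the index at which it enters. We let this index be random.

\begin{definition}[Random nestings]
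A \emph{random nesting} assigns to each $p\in\cP$ a measurable map $I_p:\cX^\infty\to\N\cup\{\infty\}$ that is finite $p$-almost surely. Its \emph{$i$th layer} is the family of conditional laws $p(\,\cdot\mid I_p\le i)$, indexed by the sources with $p(I_p\le i)>0$, each carrying the loss $\ell(p,\cdot,\cdot)$. The random nesting is \emph{universal} if every layer is $\eta$-predictable for every $\eta>0$.
\end{definition}

The index $I_p$ need not be a stopping time, and the learner does not observe it.

\section{Characterization of e.a.s.-predictability}

\begin{theorem}\label{thm:exact}
For every class $\cP$ and every loss $\ell$, the pair $(\cP,\ell)$ is e.a.s.-predictable if and only if it has a universal random nesting.
\end{theorem}

\begin{proof}
Suppose $\Phi$ errs finitely often almost surely under each source. Put
\begin{equation}\label{eq:last}
I_p=\min\{n:\ \Phi\text{ makes no error under $p$ at any time }t\ge n\}.
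\end{equation}
This is measurable and $p$-almost surely finite. On the $i$th layer, $\Phi$ makes no error from time $i$ on. So the random nesting is universal.

Conversely, given a universal random nesting, choose predictors $\Phi_i$ and times $n_1<n_2<\cdots$ such that
\[
p\bigl(\{I_p\le i\}\cap E_{n_i}(p,\Phi_i)\bigr)\le 2^{-i}\qquad\text{for all }p\in\cP .
\]
Let $\Phi$ follow $\Phi_i$ at times $n_i\le t<n_{i+1}$, and be arbitrary before $n_1$. Fix $p$. By the Borel--Cantelli lemma, almost surely only finitely many of the displayed events occur. Also $I_p\le i$ for all large $i$, almost surely. Hence $E_{n_i}(p,\Phi_i)$ occurs for only finitely many $i$, and $\Phi$ errs finitely often.
\end{proof}

The first implication in~\eqref{eq:ws} is the case where each $I_p$ is constant. For the second, take a universal random nesting and let $\cP_i=\{p:p(I_p>i)\le\eta/2\}$. These classes form a nesting. A predictor that achieves $\eta/2$ on the $i$th layer achieves $\eta$ on $\cP_i$.

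One might hope for an exact condition that involves only subclasses of $\cP$, perhaps through nestings with several indices or with prescribed sample sizes. The next theorem rules this out.

\begin{theorem}\label{thm:twin}
Let $\cX=\{0,1\}^2$ and $\cY=\{0,1\}$. There are a class $\cP$ of i.i.d.\ sources and losses $\ell_1,\ell_2$ with the following properties.
\begin{enumerate}
\item For all $\cQ\subset\cP$, $\eta>0$ and $n\in\N$, the pair $(\cQ,\ell_1)$ is $\eta$-predictable with sample size $n$ if and only if $(\cQ,\ell_2)$ is.
\item $(\cP,\ell_1)$ is e.a.s.-predictable and $(\cP,\ell_2)$ is not.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $X_t=(U_t,W_t)$ and enumerate $\cX^*$ as $w_1,w_2,\ldots$. For each predictor $\Psi$ let $\theta(\Psi)=\sum_j2\Psi(w_j)3^{-j}$. Let $p_\Psi$ be the i.i.d.\ source in which $U_t$ is a fair bit and $W_t$ is an independent Bernoulli$(\theta(\Psi))$ bit. Distinct predictors give distinct sources. Let $\cP$ consist of all the $p_\Psi$.

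For $c\in\N$ let $C_c$ be the set of odd multiples of $2^{c-1}$. These infinite sets partition $\N$, and $\min C_c\ge c$. We divide the sources into two types. Both losses are $0$ wherever they are not declared to be $1$.

\emph{Type I.} Suppose that for some $c$, with positive $p_\Psi$-probability, $\Psi(X_1^{t-1})=1$ for infinitely many $t\in C_c$. Fix such a $c$, and a string $s\in\{0,1\}^c$ for which this event meets $\{U_1^c=s\}$ with positive probability. Set
\[
\ell_2(p_\Psi,X_1^t,y)=1\quad\text{if } t\in C_c,\ U_1^c=s\text{ and }y=1 .
\]

\emph{Type II.} Otherwise, for each $c$, the probability $p_\Psi(\Psi(X_1^{t-1})=1)$ tends to $0$ along $t\in C_c$. Fix $t_c\in C_c$ at which it is at most $2^{-c}$. For every $c$ set
\begin{align*}
\ell_1(p_\Psi,X_1^{t_c},y)&=1\quad\text{if }U_1=\cdots=U_c=0,\\
\ell_2(p_\Psi,X_1^{t_c},y)&=1\quad\text{if }U_1=\cdots=U_c=0\text{ or }y=0 .
\end{align*}

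We first prove (2). Under $\ell_1$, every predictor has expected total loss at most $\sum_c2^{-c}=1$, so it errs finitely often almost surely. Under $\ell_2$, every predictor $\Psi$ fails on its own source $p_\Psi$. For type I this is the choice of $c$ and $s$. For type II, the Borel--Cantelli lemma shows that $\Psi$ almost surely outputs $0$ at time $t_c$ for all large $c$.

We now prove (1). One direction holds because $\ell_1\le\ell_2$. For the other, suppose $(\cQ,\ell_1)$ is $\eta$-predictable with sample size $n$. Let $K\in\N$ be least with $2^{-K}\le\eta$. Let $\Phi_K$ output $0$ at times in $C_1\cup\cdots\cup C_{K-1}$, and $1$ at all other times.

Consider a source of type I under $\ell_2$. If $c<K$, then $\Phi_K$ never errs. If $c\ge K$, it errs only when $U_1^c=s$, which has probability $2^{-c}\le\eta$.

Consider a source of type II in $\cQ$, and let $c(n)=\min\{c:t_c\ge n\}$. Under $\ell_1$, every predictor errs at some time $t\ge n$ with probability exactly $2^{-c(n)}$. Hence $2^{-c(n)}\le\eta$, that is, $c(n)\ge K$. So $\Phi_K$ outputs $1$ at every time $t_c\ge n$, and its two losses agree from time $n$ on. Thus $\Phi_K$ shows that $(\cQ,\ell_2)$ is $\eta$-predictable with sample size $n$.
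\end{proof}

Two questions are raised in~\cite[Section 6]{ws}. Call a pair \emph{weakly} e.a.s.-predictable if for each $\eta>0$ some predictor errs finitely often with probability at least $1-\eta$ under every source. The first question is whether this differs from e.a.s.-predictability for deterministic predictors. The second is whether a nesting by classes with bounded expected total loss yields a predictor with finite expected total loss.

\begin{corollary}\label{cor:var}
The pair $(\cP,\ell_2)$ is weakly e.a.s.-predictable by deterministic predictors, and it has a nesting by classes with bounded expected total loss. It is not e.a.s.-predictable, so no predictor has finite expected total loss under every source.
\end{corollary}

\begin{proof}
Under a source of type II, $\Phi_K$ has expected total loss at most $(K-1)+\sum_c2^{-c}=K$. Under a source of type I it never errs with probability at least $1-2^{-K}$. This gives the first claim. For the second, let the $K$th class consist of all sources of type II and those of type I with $c<K$. The last claim is Theorem~\ref{thm:twin}(2).
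\end{proof}

\section{Specialized settings}\label{sec:special}

\subsection{Finite prediction domains}

Call $\cP$ \emph{locally dominated} if, for each $n$, the laws of $X_1^{n}$ are all dominated by one $\sigma$-finite measure. This is automatic when $\cX$ is countable. Given a random nesting, define finite measures on $\cX^{n-1}$ by
\[
\nu_{n,p,y}(A)=p\bigl(X_1^{n-1}\in A,\ I_p\le n,\ \ell(p,X_1^n,y)=1\bigr).
\]

\begin{theorem}\label{thm:helly}
Let $\cY$ be finite and $\cP$ locally dominated. Then $(\cP,\ell)$ is e.a.s.-predictable if and only if it has a random nesting such that, for every $n$ and every choice of sources $(p_y)_{y\in\cY}$, no nonzero measure lies below all the measures $\nu_{n,p_y,y}$, $y\in\cY$.
\end{theorem}

\begin{proof}
Given a successful predictor $\Phi$, use the indices~\eqref{eq:last}. Then $\nu_{n,p,y}(\Phi=y)=0$ for all $p$ and $y$. A measure below all the $\nu_{n,p_y,y}$ vanishes on each set $\{\Phi=y\}$, so it is zero.

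Conversely, fix $n$ and a $\sigma$-finite measure $\mu$ dominating the laws of $X_1^{n-1}$. Let $S_{p,y}=\{d\nu_{n,p,y}/d\mu>0\}$. For each $y$, take an essential union $D_y$ of these sets: a union of countably many $S_{p,y}$ that contains every $S_{p,y}$ up to a $\mu$-null set. By hypothesis each intersection $\bigcap_yS_{p_y,y}$ is null, since otherwise the minimum of the densities would give a nonzero common lower bound. Hence $\bigcap_yD_y$ is null.

For $x\in\cX^{n-1}$ let $\Phi(x)$ be the first $y$ with $x\notin D_y$, and a fixed value if there is none. Then $\nu_{n,p,y}(\Phi=y)=0$ for all $p$ and $y$. Summing over $y$ shows that, almost surely, $\Phi$ does not err at time $n$ on $\{I_p\le n\}$. As $n$ was arbitrary, $\Phi$ almost surely errs only before time $I_p$.
\end{proof}

For two hypotheses on an arbitrary locally dominated process, the condition is pairwise. For $p$ and $q$ in opposite hypotheses, the laws of $X_1^{n-1}$ restricted to $\{I_p\le n\}$ and to $\{I_q\le n\}$ must be mutually singular.

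\subsection{Pure estimation with a countable domain}

In \emph{pure estimation} the loss $\ell(p,y)$ does not depend on the sample. For i.i.d.\ sources and finite $\cY$, universal nestings then characterize e.a.s.-predictability~\cite[Section 4.2]{ws}. It is asked there whether $\cY$ may be countable. It may not.

\begin{theorem}\label{thm:countable}
There is a pure estimation problem, with i.i.d.\ sources on $\{0,1\}^2$ and countable $\cY$, that is e.a.s.-predictable and has no universal nesting.
\end{theorem}

\begin{proof}
Let $\cY=\{0,1\}^*$. A \emph{scheme} is a sequence $\psi=(\psi_i)$ of maps $\psi_i:\cX^{n_i}\to\cY$. There are continuum many schemes, so we can assign them distinct parameters $\theta(\psi)\in[0,1]$. Define the source $p_\psi$ of $X_t=(U_t,W_t)$ from $\theta(\psi)$ as in the proof of Theorem~\ref{thm:twin}. Let $\mu_i$ be the law of $\psi_i(X_1^{n_i})$ under $p_\psi$. We construct $B_\psi\subset\cY$ such that
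\begin{enumerate}
\item[(a)] $\mu_i(B_\psi)>2^{-i}$ for infinitely many $i$;
\item[(b)] almost surely, only finitely many prefixes of $U_1U_2\cdots$ lie in $B_\psi$.
\end{enumerate}

If some $y$ has $\mu_i(\{y\})>2^{-i}$ infinitely often, take $B_\psi=\{y\}$. Otherwise $\mu_i(\{y\})\to0$ for every $y$. For each $j$ choose $i_j\ge j+2$ such that the strings shorter than $j$ have $\mu_{i_j}$-mass at most $1/2$. The extensions of some $v_j\in\{0,1\}^j$ then have mass at least $2^{-j-1}$. Choose a finite set $B_j$ of these extensions with mass greater than $2^{-j-2}$, and let $B_\psi=\bigcup_jB_j$. Then (a) holds. A prefix lies in $B_j$ only if $U_1^j=v_j$, which has probability $2^{-j}$. Since each $B_j$ is finite, (b) follows from the Borel--Cantelli lemma.

Let $\cP$ consist of all the $p_\psi$, and set $\ell(p_\psi,y)=1\{y\in B_\psi\}$. By (b), predicting $U_1^{t-1}$ at time $t$ gives finitely many errors almost surely. Suppose $(\cP_i)$ were a universal nesting. Then there would be a scheme $\psi$ such that $\psi_i$ errs with probability at most $2^{-i}$ under every source in $\cP_i$. But $p_\psi\in\cP_i$ for all large $i$, which contradicts (a).
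\end{proof}

\section{Application to hypothesis testing}\label{sec:ht}

Let $\cM$ be the set of Borel probability measures on $\cX$. With the weak topology it is a Polish space. We identify $p\in\cM$ with the i.i.d.\ source it generates, and write $p^n$ for its $n$-fold product. Let $\cH_1,\cH_2\subset\cM$ be disjoint and $\cH=\cH_1\cup\cH_2$. The pair is \emph{discernible} if $\cH$ is e.a.s.-predictable with $\cY=\{1,2\}$ and loss $1\{p\notin\cH_y\}$.

The pair is \emph{$\Fs$-separable} in a topology on $\cM$ if $\cH_1$ and $\cH_2$ are both $\Fs$ sets of the subspace $\cH$. For a metrizable topology this is the same as lying in disjoint $\Fs$ subsets of $\cM$. Indeed, any two $\Fs$ sets of a metrizable space contain disjoint $\Fs$ sets with the same union~\cite[Theorem 22.16]{kechris}.

A \emph{kernel of order $m$} is a Borel map $g:\cX^m\to[0,1]$. A family $\cG$ of kernels generates the coarsest topology $\tau_\cG$ in which the maps $p\mapsto\int g\,dp^m$, $g\in\cG$, are continuous. Let $\tau_m$ be generated by all kernels of order at most $m$, and $\tau_\infty$ by all kernels. Thus $\tau_1$ is the setwise topology. The weak topology is generated by countably many continuous kernels of order one. If $\cG$ is countable, then $\tau_\cG$ is pseudometrizable, so its open sets are $\Fs$.

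We use two lemmas throughout. The first is proved in the Appendix.

\begin{lemma}\label{lem:kernel}
A pair is discernible if and only if it is $\Fs$-separable in $\tau_\cG$ for some countable family $\cG$. If $\cH$ is dominated by a $\sigma$-finite measure, this holds if and only if the pair is $\Fs$-separable in $\tau_\infty$.
\end{lemma}

\begin{lemma}\label{lem:baire}
Let $\tau$ be a topology on $\cM$, and $x\mapsto p_x$ a $\tau$-continuous map from $\N^\N$ into $\cH_1$. Suppose that for every finite sequence $s$, the $\tau$-closure of $\{p_x:x\text{ extends }s\}$ meets $\cH_2$. Then the pair is not $\Fs$-separable in $\tau$.
\end{lemma}

\begin{proof}
Suppose $\cH_1=\bigcup_k(F_k\cap\cH)$ with each $F_k$ closed. The closed sets $\{x:p_x\in F_k\}$ cover $\N^\N$. By Baire's theorem one of them contains all extensions of some $s$. That $F_k$ meets $\cH_2$, a contradiction.
\end{proof}

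\subsection{The question of Dembo and Peres}

\begin{theorem}\label{thm:dp}
For every $d\ge1$ there is a discernible pair of families of $C^\infty$ densities on $\R^d$ that is not $\Fs$-separable in the weak topology, or in the Kolmogorov--Smirnov distance.
\end{theorem}

\begin{proof}
First let $d=1$. Let $K\subset\R$ be closed and nowhere dense, with positive Lebesgue measure in each interval $(j,j+1)$, $j\in\N$. Among the laws with $C^\infty$ densities, let
\[
\cH_1=\{p:p(K)=0\},\qquad \cH_2=\{p:p(K)>0\}.
\]
The test that answers $2$ once an observation has fallen in $K$, and $1$ until then, errs finitely often almost surely.

For each $j$ choose a law $\mu_{j,\infty}$ with a $C^\infty$ density compactly supported in $(j,j+1)$ and with $\mu_{j,\infty}(K)>0$. Choose laws $\mu_{j,k}$, $k\in\N$, with $C^\infty$ densities compactly supported in $(j,j+1)\setminus K$, that converge weakly to $\mu_{j,\infty}$. These exist because $(j,j+1)\setminus K$ is open and dense in $(j,j+1)$: approximate $\mu_{j,\infty}$ by finitely many atoms in this set, and smooth each atom. For $x\in(\N\cup\{\infty\})^\N$ put
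\begin{equation}\label{eq:glue}
p_x=\sum_{j\ge1}2^{-j}\mu_{j,x_j}.
\end{equation}
The sum of the densities is locally finite, so $p_x$ has a $C^\infty$ density. It lies in $\cH_1$ exactly when $x\in\N^\N$. On $\N^\N$ the map $x\mapsto p_x$ is continuous in total variation. For any finite $s$, the laws $p_{(s,k,1,1,\ldots)}$ converge weakly to $p_{(s,\infty,1,1,\ldots)}\in\cH_2$ as $k\to\infty$. Lemma~\ref{lem:baire} applies.

For $d>1$, take products with a fixed Gaussian law on $\R^{d-1}$. By P\'olya's theorem, the weak and Kolmogorov--Smirnov topologies agree on laws with densities.
\end{proof}

The Kolmogorov--Smirnov statement is the conjecture in~\cite[Section 7.1]{ws}.

\subsection{The exact range of the criterion}

Say that the \emph{Dembo--Peres criterion holds on} $\cD\subset\cM$ if, for pairs of disjoint subsets of $\cD$, discernibility is equivalent to $\Fs$-separability in the weak topology. Separability always implies discernibility, by Lemma~\ref{lem:kernel}, so only the converse is at issue.

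\begin{definition}
A set $S\subset\cM$ is \emph{tame} if, whenever $p_k,p\in S$ and $p_k\to p$ weakly, we have $p_k(A)\to p(A)$ for every Borel set $A$.
\end{definition}

Recall that a nonempty subset of $\cM$ is \emph{analytic} if it is a weakly continuous image of $\N^\N$. All Borel sets are analytic.

\begin{theorem}\label{thm:range}
Let $\cD\subset\cM$ be analytic. The Dembo--Peres criterion holds on $\cD$ if and only if $\cD$ is a countable union of tame sets that are weakly closed in $\cD$. The ``if'' part holds for every $\cD\subset\cM$.
\end{theorem}

\begin{proof}
\emph{Sufficiency.} Let $\cD=\bigcup_kS_k$ with each $S_k$ tame and closed in $\cD$. Suppose $\Phi$ discerns $\cH_1,\cH_2\subset\cD$. Then $a_n(p)=p^n(\Phi(X_1^n)=1)$ tends to $1$ on $\cH_1$ and to $0$ on $\cH_2$. By Lemma~\ref{lem:setwise}(1), each $a_n$ is weakly continuous on each $S_k$. Therefore
\[
\cH_1=\bigcup_{k,N}\bigl\{p\in\cH\cap S_k:\ a_n(p)\ge\tfrac12\text{ for all }n\ge N\bigr\}
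\]
is $\Fs$ in $\cH$. The same argument applies to $\cH_2$.

\emph{Necessity.} Call a subset of $\cD$ \emph{small} if it is covered by countably many tame sets that are closed in $\cD$. Suppose $\cD$ is not small. We construct a discernible pair in $\cD$ that is not $\Fs$-separable. Fix complete metrics on $\N^\N$ and $\cM$, and a continuous surjection $\pi:\N^\N\to\cD$.

\emph{Step 1: removing the small part.} Delete from $\N^\N$ every basic open set whose image is small, and call the remaining closed set $Z$. There are countably many basic open sets, so the deleted part has small image and $Z\ne\emptyset$. If $V$ is nonempty and open in $Z$, then $\pi(V)$ is not small. Otherwise some basic neighbourhood of a point of $V$ would have small image and would have been deleted. In particular, the closure of $\pi(V)$ in $\cD$ is not tame.

\emph{Step 2: a discontinuity in every open set.} For every such $V$ there are $q\in\cD$, a closed set $K\subset\cX$, a number $c<q(K)$ and points $z_k\in V$ with
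\begin{equation}\label{eq:disc}
\pi(z_k)\to q\ \text{ weakly},\qquad \pi(z_k)(K)<c\ \text{ for all }k .
\end{equation}
To see this, take $q_k\to q$ weakly but not setwise, all in the closure of $\pi(V)$ in $\cD$. By Lemma~\ref{lem:setwise}(2), along a subsequence $q_k(K)<c<q(K)$ for some closed $K$ and some $c$. The set $\{p:p(K)<c\}$ is weakly open by the portmanteau theorem. So it contains a point $\pi(z_k)$, with $z_k\in V$, within distance $1/k$ of $q_k$.

\emph{Step 3: a tree.} For each finite sequence $s$ of positive integers we define a nonempty open subset $V_s$ of $Z$, and an open subset $W_s$ of $\cM$ that contains the closure of $\pi(V_s)$. Start with $V_\emptyset=Z$ and $W_\emptyset=\cM$.

Given $V_s$ and $W_s$, apply Step 2 to $V_s$ to obtain $q_s,K_s,c_s$ and $(z_k)$. Note that $q_s\in W_s$. The laws $\pi(z_k)$ converge to $q_s$ and differ from it, so we may assume that they are distinct. Each is then at positive distance from the set of all the others. Hence there are pairwise disjoint open balls $W_{sk}$, centred at $\pi(z_k)$ and of radius at most $1/k$, with
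\begin{equation}\label{eq:child}
W_{sk}\subset W_s\cap\{p:p(K_s)<c_s\}.
\end{equation}
Let $V_{sk}$ be an open neighbourhood of $z_k$ in $Z$ with three properties: its diameter is at most $2^{-|s|}$, its closure lies in $V_s$, and its image lies in the ball concentric with $W_{sk}$ of half the radius. This completes the recursion. By induction, the sets $W_s$ with $s$ of a given length are pairwise disjoint.

For $x\in\N^\N$, the sets $V_s$ with $s$ a prefix of $x$ intersect in a single point $z(x)$, which depends continuously on $x$. Let $p_x=\pi(z(x))$. Then $p_x\in W_s$ for every prefix $s$ of $x$. Define subsets of $\cD$ by
\[
\cH_1=\{p_x:x\in\N^\N\},\qquad\cH_2=\{q_s:s\text{ a finite sequence}\}.
\]

\emph{Step 4: the pair is discernible.} The set $N_s=\{p\in W_s:p(K_s)>c_s\}$ contains $q_s$ and contains no $p_x$. Indeed, if $x$ extends $s$, then $p_x(K_s)<c_s$ by~\eqref{eq:child}. If not, then $p_x$ lies in some $W_t$ with $|t|=|s|$ and $t\neq s$, so $p_x\notin W_s$. Thus $\cH_1$ and $\cH_2$ are disjoint, and $\cH_2=\cH\cap\bigcup_sN_s$.

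Let $\cG$ consist of the indicators of the sets $K_s$ together with countably many kernels generating the weak topology. In the $\tau_\cG$ topology of $\cH$, the set $\cH_2$ is open and $\cH_1$ is closed. So both are $\Fs$, and the pair is discernible by Lemma~\ref{lem:kernel}.

\emph{Step 5: the pair is not separable.} For each $s$ we have $p_{(s,k,1,1,\ldots)}\in W_{sk}$. These laws therefore converge weakly to $q_s\in\cH_2$ as $k\to\infty$. By Lemma~\ref{lem:baire} the pair is not $\Fs$-separable in the weak topology.
\end{proof}

\begin{example}
The theorem contains the result of~\cite{ws}, and hence that of~\cite{dp}. Let $G\ge0$ increase to infinity, and suppose every $p\in\cD$ has a density $f_p$ on $\R^d$ with $\int G(f_p)\,dp<\infty$. Write $\lambda$ for Lebesgue measure and put
\[
\delta_k(t)=\inf_{M:\,G(M)>0}\bigl(Mt+k/G(M)\bigr),\qquad S_k=\{p\in\cM:p(U)\le\delta_k(\lambda(U))\text{ for all open }U\}.
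\]
By Markov's inequality the sets $S_k$ cover $\cD$, and by the portmanteau theorem they are closed. Suppose $p_j\to p$ weakly in $S_k$. For a closed set $K$ and an open set $U\supset K$,
\[
\liminf_jp_j(K)\ge p(U)-\delta_k(\lambda(U\setminus K)).
\]
Since $\delta_k(t)\to0$ as $t\to0$, we get $\liminf_jp_j(K)\ge p(K)$. So $S_k$ is tame by Lemma~\ref{lem:setwise}(2).
\end{example}

\begin{example}
The class of all nonincreasing densities on $(0,\infty)$ is tame. Weak convergence within it makes the concave distribution functions converge pointwise. Their derivatives then converge almost everywhere, and Scheff\'e's lemma gives convergence in total variation. So the criterion holds on this class, although no function $G$ as above covers it. To see the last point, choose $h_j$ with $G(2^{-j}h_j)\ge2^j$. The density $f=\sum_j2^{-j}h_j1_{(0,1/h_j)}$ has $\int fG(f)\,d\lambda=\infty$.
\end{example}

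\begin{remark}
The ``only if'' part fails for general $\cD$ under the continuum hypothesis. In that case there is an uncountable $S\subset[0,1]$ meeting every Lebesgue null set in a countable set. Let $\cD=\{\delta_x:x\in S\}$, which is homeomorphic to $S$. A discernible pair in $\cD$ is separated by a Borel subset of $[0,1]$. Every Borel set is the union of an $\Fs$ set and a null set, so its trace on $S$ is $\Fs$ in $S$. Hence the criterion holds on $\cD$. But every tame subset of $\cD$ is discrete, and so countable.
\end{remark}

\subsection{Finer topologies}

The pairs constructed so far are $\Fs$-separable in the setwise topology $\tau_1$. This suggests that $\tau_1$ might give the right criterion for densities. It does not. The next theorem shows that the second assertion of Lemma~\ref{lem:kernel} needs kernels of unbounded order, and that it also needs domination.

\begin{theorem}\label{thm:hier}
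\leavevmode
\begin{enumerate}
\item For each $m\in\N$ there is a discernible pair of families of densities on $\R$ that is $\Fs$-separable in $\tau_{m+1}$ but not in $\tau_m$.
\item There is a discernible pair of families of densities on $\R$ that is not $\Fs$-separable in $\tau_m$ for any finite $m$.
\item There is a pair of Borel families of laws on $\R^2$ that is $\Fs$-separable in $\tau_1$, hence in $\tau_\infty$, but is not discernible.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1) let $m_j=m$ for all $j$, and for (2) let $m_j=j$. Let $\mu_{j,\infty}$ be uniform on $J_j=[j,j+1)$. Choose Borel sets $A_{j,k}\subset J_j$, $k\in\N$, that are independent under $\mu_{j,\infty}$ and satisfy
\[
\mu_{j,\infty}(A_{j,k})=(k+1)^{-1/m_j}.
\]
Let $\mu_{j,k}$ be uniform on $A_{j,k}$, and define $p_x$ by~\eqref{eq:glue}. Let $\cH_1$ consist of the $p_x$ with $x\in\N^\N$, and $\cH_2$ of the $p_x$ with some $x_j=\infty$.

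\emph{Separation at order $m_j+1$.} Let $R_j=J_j^{m_j+1}\setminus\bigcup_kA_{j,k}^{m_j+1}$, where powers denote Cartesian products. This set is null for $\mu_{j,k}^{m_j+1}$ when $k$ is finite. By independence,
\[
\mu_{j,\infty}^{m_j+1}(R_j)=\prod_{k\ge1}\bigl(1-(k+1)^{-1-1/m_j}\bigr)>0 .
\]
So $p_x^{m_j+1}(R_j)>0$ exactly when $x_j=\infty$. Let $\cG$ consist of the indicators of the $R_j$. Then $\cH_2$ is $\tau_\cG$-open in $\cH$, and $\cH_1$ is its complement. The pair is $\Fs$-separable in $\tau_\cG$, hence discernible. In case (1) the topology $\tau_{m+1}$ is finer than $\tau_\cG$, so the pair is $\Fs$-separable in $\tau_{m+1}$.

\emph{No separation at order $m$.} In case (2), fix any $m\in\N$. The map $x\mapsto p_x$ on $\N^\N$ is continuous in total variation, hence in $\tau_m$. Given a finite sequence $s$, extend it to a length $j-1$ with $m_j\ge m$. Put $q_k=p_{(s,k,1,1,\ldots)}$ for $k\in\N\cup\{\infty\}$. By Lemma~\ref{lem:baire} it suffices to show that $q_\infty$ lies in the $\tau_m$-closure of $\{q_k:k\in\N\}$.

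We have $q_k=\nu+2^{-j}\mu_{j,k}$, where $\nu$ does not depend on $k$. Let $g$ be a kernel of order $n\le m$. Expand $q_k^n$, integrate out the coordinates governed by $\nu$, and add dummy variables. This gives a bounded Borel function $\tilde g$ on $J_j^{m_j}$, not depending on $k$, with
\[
\int g\,dq_k^n=\int\tilde g\,d\mu_{j,k}^{m_j}\qquad(k\in\N\cup\{\infty\}).
\]
Under $\mu_{j,\infty}^{m_j}$ the events $A_{j,k}^{m_j}$ are independent, with probabilities $1/(k+1)$. So the functions $e_k=(k+1)1_{A_{j,k}^{m_j}}-1$ are orthogonal in $L^2(\mu_{j,\infty}^{m_j})$, with $\|e_k\|^2=k$. Moreover $\langle\tilde g,e_k\rangle=\int g\,dq_k^n-\int g\,dq_\infty^n$. Bessel's inequality gives
\[
\sum_{k\ge1}\frac1k\Bigl(\int g\,dq_k^n-\int g\,dq_\infty^n\Bigr)^2<\infty .
\]
Add these series over any finite set of kernels of order at most $m$. Since $\sum_k1/k=\infty$, there are values of $k$ for which all the differences are arbitrarily small at once. Thus every $\tau_m$-neighbourhood of $q_\infty$ contains some $q_k$. This proves (1) and (2).

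\emph{Proof of (3).} Let $\Xi$ be the Borel set of real sequences $\xi=(\xi_k)_{k\ge0}$ whose Ces\`aro means have a finite limit $L(\xi)$. For such a sequence $\xi_k=o(k)$, so $\omega_\xi(t)=\sum_k\xi_kt^k/k!$ is entire. Let $p_\xi$ be the law of $(T,\omega_\xi(T))$, with $T$ uniform on $[0,1]$. Put $p_\xi$ in $\cH_1$ if $L(\xi)$ is rational, and in $\cH_2$ otherwise.

Distinct entire functions agree at only finitely many points of $[0,1]$. So $p_\xi$ is the only member of $\cH$ giving positive mass to the graph of $\omega_\xi$. Hence $\cH$ is discrete in $\tau_1$, and the pair is $\Fs$-separable there. The map $\xi\mapsto p_\xi$ is Borel and injective, so both families are Borel by the Lusin--Souslin theorem.

Suppose $\Phi$ discerns the pair. For $u\in\R$, let the $\xi_k$ be independent $N(u,1)$ variables, so that $L(\xi)=u$ almost surely. By bounded convergence,
\[
b_n(u):=\mathbb{E}\bigl[p_\xi^n(\Phi(X_1^n)=1)\bigr]\longrightarrow1_{\mathbb{Q}}(u).
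\]
For distinct $t_1,\ldots,t_n$, the vector $(\omega_\xi(t_i))_{i\le n}$ is Gaussian with mean $(ue^{t_i})_{i\le n}$ and a covariance that does not depend on $u$. The covariance is nonsingular, because $\sum_ic_it_i^k=0$ for all $k\ge0$ forces $c=0$. The law of this vector is therefore continuous in $u$ in total variation. Integrating over $t_1,\ldots,t_n$ shows that $b_n$ is continuous. But a pointwise limit of continuous functions on $\R$ has a point of continuity, and $1_{\mathbb{Q}}$ has none.
\end{proof}

\section{Conclusion}

Random nestings characterize e.a.s.-predictability for every class and loss, while the uniformly predictable subclasses do not determine it. As with the conditions of~\cite{ws}, applying the characterization requires finding the nesting; we give no procedure for doing so. For i.i.d.\ testing on an analytic class, the weak topology gives the right criterion exactly when weak and setwise convergence agree on countably many closed pieces. For general densities, events involving arbitrarily many observations are needed.

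\appendix
\section{Technical lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
Suppose $\Phi$ discerns the pair, and let $a_n(p)=p^n(\Phi(X_1^n)=1)$. Then
\[
\cH_1=\bigcup_N\bigcap_{n\ge N}\{p\in\cH:a_n(p)\ge\tfrac12\},\qquad
\cH_2=\bigcup_N\bigcap_{n\ge N}\{p\in\cH:a_n(p)\le\tfrac12\}.
\]
So the pair is $\Fs$-separable in the topology generated by the kernels $1\{\Phi(x_1^n)=1\}$.

Conversely, let $\cG=\{g_1,g_2,\ldots\}$, with $g_j$ of order $m_j$, and let $T(p)=(\int g_j\,dp^{m_j})_j$. Give $[0,1]^\N$ the metric $\rho(u,v)=\sum_j2^{-j}|u_j-v_j|$. The pseudometric $d(p,q)=\rho(T(p),T(q))$ induces $\tau_\cG$. Write $\cH_1=\bigcup_kF_k$ and $\cH_2=\bigcup_kF_k'$ as increasing unions of sets closed in $\cH$. With the distance to the empty set taken to be infinite, put
\[
A_i=\bigcup_{k\le i}\{p\in F_k:d(p,F_k')\ge1/i\},\qquad
B_i=\bigcup_{k\le i}\{q\in F_k':d(q,F_k)\ge1/i\}.
\]
These sets increase to $\cH_1$ and $\cH_2$. If $p\in A_i$ and $q\in B_i$, then the condition with the larger index $k$ gives $d(p,q)\ge1/i$.

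Fix $i$ and $\eta>0$. Estimate finitely many coordinates of $T(p)$ by averaging the kernels over disjoint blocks of observations, and set the other coordinates to $0$. By Chebyshev's inequality, a fixed sample size gives an estimate $\hat T$ with $\rho(\hat T,T(p))<1/(2i)$ with probability at least $1-\eta$, for every $p$. Answer $1$ if $\rho(\hat T,T(A_i))<1/(2i)$ and $2$ otherwise, and never change the answer. This shows that $A_i\cup B_i$ is $\eta$-predictable. These classes form a universal nesting, so Theorem~\ref{thm:exact} applies.

Finally, suppose $\cH$ is dominated. Then it is separable in total variation, and $\tau_\infty$ is coarser than the total variation topology. By the Lindel\"of property, each $\tau_\infty$-open subset of $\cH$ is a countable union of basic $\tau_\infty$-open sets. It therefore involves only countably many kernels. So an $\Fs$ separation in $\tau_\infty$ is one in $\tau_\cG$ for some countable $\cG$. The converse holds because $\tau_\infty$ is finer than every $\tau_\cG$.
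\end{proof}

\begin{lemma}\label{lem:setwise}
Let $p,p_1,p_2,\ldots\in\cM$.
\begin{enumerate}
\item If $p_k\to p$ setwise, then $\int g\,dp_k^n\to\int g\,dp^n$ for all $n$ and all bounded Borel $g$ on $\cX^n$.
\item Otherwise there are a closed set $K$ and a number $c<p(K)$ such that $p_k(K)<c$ for infinitely many $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) with $n=1$, approximate $g$ uniformly by simple functions. For $n>1$, by induction, $h_k(x)=\int g(x,\cdot)\,dp_k^{n-1}$ converges pointwise to $h(x)=\int g(x,\cdot)\,dp^{n-1}$. The bounded functions $u_l=\sup_{k\ge l}|h_k-h|$ decrease to $0$. By the case $n=1$,
\[
\limsup_k\Bigl|\int h_k\,dp_k-\int h\,dp\Bigr|\le\lim_k\int u_l\,dp_k=\int u_l\,dp .
\]
The right side tends to $0$ as $l\to\infty$.

For (2), take a Borel set $A$ with $p_k(A)\not\to p(A)$. Replacing $A$ by its complement if necessary, we have $\liminf_kp_k(A)<p(A)$. By inner regularity there is a closed $K\subset A$ with $\liminf_kp_k(A)<p(K)$. Any $c$ strictly between these two numbers works.
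\end{proof}

\end{document}
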